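\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times,bm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{noitemsep,topsep=1pt}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\O}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\pis}{\bpi_0^{s\aone}}
\newcommand{\HS}{\mathbf H_0^S}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\sC}{\mathscr C}
\newcommand{\cH}{\mathcal H}
\newcommand{\an}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
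\newtheorem{thmintro}{Theorem}
\newtheorem{propintro}[thmintro]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Universal triviality of $CH_0$ \\ and a single $\pone$-suspension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asok proved that a smooth proper variety over an infinite perfect field of finite $2$-cohomological dimension is stably $\aone$-connected exactly when its $CH_0$ is universally trivial. He asked whether the bound on cohomological dimension is needed, and whether finitely many $\pone$-suspensions suffice. We show that the theorem holds over every field and that one suspension suffices: a pointed smooth proper variety $X$ has universally trivial $CH_0$ if and only if $\pone\wedge X$ is $\aone$-simply connected. No smaller motivic sphere can be used. We also treat non-proper varieties and morphisms.
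\end{abstract}

\section{Introduction}
Suppose $X$ is a smooth scheme over a field $k$. Following \cite{Asok}, call $X$ {\em motivically connected} if its zeroth Suslin homology sheaf $\HS(X)$ maps isomorphically to $\Z$. For proper $X$ this says that $CH_0$ is universally trivial. Call $X$ {\em stably $\aone$-connected} if the zeroth homotopy sheaf $\pis(X)$ of $\Sigma^\infty_{\pone}X_+$ maps isomorphically to $\pis(\Spec k)=\mathbf{GW}$.

The main theorem of \cite{Asok} identifies these notions when $X$ is proper and $k$ is infinite, perfect and of finite $2$-cohomological dimension. Both are strictly weaker than $\aone$-connectedness. Barlow surfaces show this \cite[Proposition 2.3.2]{Asok}, and Fiammengo and L\"uders recently gave rationally connected examples \cite{FL}. Two questions were left open in \cite[Remarks 2.2.3 and 2.3.4]{Asok}. Can the hypothesis on cohomological dimension be dropped? Does a stably $\aone$-connected variety become connected after finitely many $\pone$-suspensions? Our main result answers both.

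\begin{thmintro}[See Theorem~\ref{thm:main}]
\label{intro:main}
Suppose $k$ is any field and $X$ is a smooth $k$-scheme. Each of the following conditions implies the next.
\begin{enumerate}
\item $X$ is motivically connected.
\item The map $\bpi_1^{\aone}(\pone\wedge X_+)\to\bpi_1^{\aone}(\pone)$ is an isomorphism.
\item $X$ is stably $\aone$-connected.
\end{enumerate}
If $X$ is proper, or if $k$ is perfect, the three conditions are equivalent.
\end{thmintro}

When $X$ has a rational point, (2) says that $\pone\wedge X$ is $\aone$-simply connected.

The closest work since \cite{Asok} is due to Bachmann. He proved conservativity theorems for $\SH_k\to\DM_k$ over perfect fields with the exponential characteristic inverted, adding real realizations when $k$ is orderable \cite{BCons,BReal}. In characteristic $0$, those methods suffice to compare (1) and (3). Building on work with Yakerson \cite{BY}, he also showed that over a perfect field $\bpi_0^{\aone}\Omega^n_{\pone}\Sigma^n_{\pone}$ takes its stable value for $n\geq 3$, and for $n=2$ in characteristic $0$ \cite{BZero}. The conservativity statements of \cite{BY,BZero} concern $S^1$-spectra or spaces already known to be simply connected. Thus the main new point of Theorem~\ref{intro:main} is (2), which involves one suspension and non-abelian sheaves of groups. We deduce it from a statement about morphisms. Write $G_{-1}$ for the sheaf of pointed maps $\gm\to G$.

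\begin{thmintro}[See Theorem~\ref{thm:relative}]
\label{intro:relative}
Suppose $f:Y\to X$ is a morphism of smooth schemes over a field and $\HS(f)$ is an epimorphism. Then $G_{-1}(X)\to G_{-1}(Y)$ is injective for every strongly $\aone$-invariant sheaf of groups $G$. In particular, $\pis(f)$ is an epimorphism.
\end{thmintro}

The proof has three parts. First, we lift relations between zero-cycles to relations between oriented finite complete intersections. These are the objects used in \cite{EHKSY}, and our filtration on them imitates the filtration by powers of the fundamental ideal used in \cite{Asok,BCons}. Second, for abelian $G$, we evaluate sections of $G_{-1}$ on such objects using Morel's transfers. His theorem that transfers are independent of choices applies to $G_{-2}$ \cite[Chapter 4]{Morel}. For $G_{-1}$ we reduce the dependence on choices to quadratic extensions, and we remove it, for the sections we need, by applying the result for $G_{-2}$ to a Weil restriction of $f$. Third, a commutator argument treats non-abelian $G$. In characteristic $0$, the last two parts use a theorem of Asok, Bachmann, Elmanto and Hopkins \cite{ABEH}.

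Both factors of $\pone\simeq S^1\wedge\gm$ are needed. In fact, one can say what happens for every sphere.

\begin{propintro}[See Proposition~\ref{prop:spheres}]
Suppose $X$ is a smooth proper variety over a perfect field, and $a,b\geq 0$. The condition that
\[
\bpi_a^{\aone}(S^a\wedge\gm^{\wedge b}\wedge X_+)\longrightarrow\bpi_a^{\aone}(S^a\wedge\gm^{\wedge b})
\]
be an isomorphism is equivalent to universal triviality of $CH_0$ if $ab>0$, and to $\aone$-connectedness if $ab=0$.
\end{propintro}

\subsubsection*{Notation/Conventions}
Smooth schemes are separated and of finite type. Sheaves and cohomology are taken in the Nisnevich topology, and are extended to essentially smooth schemes by colimits. A {\em function field} is the function field of a connected smooth $k$-scheme. A field is {\em finitely generated} if it is so over its prime field. We point $\gm$ by $1$ and $\pone$ by $\infty$, and $\Sigma$ denotes simplicial suspension.

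\section{Connectedness after one suspension}
Sections \ref{ss:sheaves} and \ref{ss:suslin} collect facts about sheaves and Suslin homology. Section \ref{ss:oriented} compares zero-cycles with oriented zero-cycles, and Section \ref{ss:transfers} constructs transfers. Theorems \ref{intro:relative} and \ref{intro:main} are proved in Sections \ref{ss:relative} and \ref{ss:main}. Section \ref{ss:sharp} discusses sharpness.

\subsection{Strongly $\aone$-invariant sheaves in brief}
\label{ss:sheaves}
A sheaf of groups $G$ is {\em strongly $\aone$-invariant} if $H^0(-,G)$ and $H^1(-,G)$ are $\aone$-invariant; equivalently, $BG$ is $\aone$-local. This property survives base change to a function field. We use two results of Morel, which are proved over an arbitrary field in \cite[\S2]{BNotes}.
\begin{itemize}
\item The sheaf $\bpi_1^{\aone}$ of any pointed space is strongly $\aone$-invariant.
\item For an $\aone$-invariant sheaf of groups, restriction to a dense open subscheme is injective.
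\end{itemize}
For strongly $\aone$-invariant $G$ and a pointed space $\mathscr Y$, considering maps to $BG$ gives
\begin{equation}
\label{eq:free}
\Hom(\bpi_1^{\aone}(\Sigma\mathscr Y),G)=[\Sigma\mathscr Y,BG]_\bullet=\Hom_\bullet(\mathscr Y,G).
\end{equation}
The sheaf $\underline{\Hom}_\bullet(\mathscr Y,G)$, the center of $G$, and the direct image of $G$ over the prime field are again strongly $\aone$-invariant. Indeed, they are the fundamental groups of the $\aone$-local spaces $\underline{\mathrm{Map}}_\bullet(\mathscr Y,BG)$, $(\underline{\mathrm{Map}}(BG,BG),\mathrm{id})$, and the direct image of $BG$. This applies in particular to $G^U:=G(U\times-)$ and to $G_{-n}:=\underline{\Hom}_\bullet(\gm^{\wedge n},G)$.

The following purity statement is standard; we give a proof since $k$ may be imperfect.

\begin{lem}
\label{lem:purity}
Suppose $k$ is infinite and $F$ is an abelian strongly $\aone$-invariant sheaf. If $S$ is smooth and $Z\subset S$ is closed of codimension $\geq2$, then $F(S)=F(S\setminus Z)$.
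\end{lem}

\begin{proof}
Extensions are unique, so we may work near a point of $Z$. By Gabber's presentation lemma \cite[\S2.1]{BNotes}, we may assume that $S$ is an \'etale neighborhood of $Z$ in $\aone_T$, with $T$ smooth and $Z$ finite over $T$. It suffices to show that $H^1_Z(\aone_T,F)=0$. After shrinking $T$, some constant section $\sigma$ of $\aone_T$ misses $Z$. Hence $H^1(\aone_T,F)\to H^1(\aone_T\setminus Z,F)$ is injective. The image of $Z$ in $T$ has a dense open complement $T'$. Any $a\in F(\aone_T\setminus Z)$ agrees with the pullback of $\sigma^*a$ on $\aone_{T'}$, hence everywhere. So $a$ extends to $\aone_T$.
\end{proof}

If $A$ is abelian, then $A_{-1}(S)=A(\gm\times S)/A(S)$. A unit $u$ on $S$ acts on this group by scaling $\gm$; we write $\an u$ for this operator.

\begin{lem}
\label{lem:relations}
Suppose $G$ and $A$ are strongly $\aone$-invariant and $A$ is abelian.
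\begin{enumerate}
\item Every pointed map $b:\gm\wedge\gm\to G$ satisfies $b(u,u)=b(-1,u)$. In positive characteristic, $b(-1,-1)=1$.
\item For a function field $L$, the operators $\an u$ make $A_{-1}(L)$ a $GW(L)$-module.
\item The actions of a unit on $A_{-2}(S)$ through the two factors $\gm$ coincide.
\end{enumerate}
\end{lem}

\begin{proof}
Over the prime field, $\mathbf K^{MW}_1$ is the free abelian strongly $\aone$-invariant sheaf on $\gm$, and symbols identify $\mathbf K_2^{MW}$ with $\bpi_1^{\aone}(\Sigma\gm^{\wedge2})$ \cite[Theorems 3.37 and 6.40]{Morel}. Apply this to the direct images of $G$ and of $A|_L$. Then $b$ factors through a homomorphism from $\mathbf K_2^{MW}$, so Point (1) follows from $[u][u]=[-1][u]$ and from the vanishing of $K_2^{MW}$ of a finite field. Likewise, each element of $A_{-1}(L)$ extends to a homomorphism $\mathbf K_1^{MW}|_L\to A|_L$, so Point (2) follows from $[us]-[u]=\an u[s]$.

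For Point (3), the Mayer--Vietoris sequence embeds $A_{-2}(S)$ in $H^1((\mathbb A^2\setminus0)\times S,A)$, compatibly with the action of diagonal matrices. Elementary matrices act trivially on this group by homotopy invariance, and $\mathrm{diag}(u,u^{-1})$ is a product of elementary matrices.
\end{proof}

\begin{lem}
\label{lem:forms}
Suppose $E$ is a finitely generated field of transcendence degree $n$ over its prime field, and $I\subset GW(E)$ is the kernel of the rank. For $r\geq1$ we have $I^{r(n+3)+1}\subset(1-\an{-1})^rI$.
\end{lem}

\begin{proof}
The ideal $I$ embeds in $W(E)$, where $1-\an{-1}$ becomes $2$. So it suffices to show that $I^{n+3}\subset2W(E)$. In characteristic $\neq2$, the field $E(\sqrt{-1})$ has $2$-cohomological dimension $\leq n+2$. Its $I^{n+3}$ vanishes by the Milnor conjecture \cite{Voe} and the Arason--Pfister theorem. The kernel of $W(E)\to W(E(\sqrt{-1}))$ is $2W(E)$ \cite[Theorem VII.3.2]{Lam}, which gives the claim. In characteristic $2$ we have $[E:E^2]=2^n$. Every $(n+1)$-fold bilinear Pfister form is then isotropic, hence metabolic \cite[\S6]{EKM}, so $I^{n+1}=0$.
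\end{proof}

\subsection{Surjectivity on Suslin homology}
\label{ss:suslin}
The sheaf $\HS(X)$ is associated with the presheaf
\[
U\longmapsto\operatorname{coker}\big(\Cor(U\times\aone,X)\to\Cor(U,X),\ \Gamma\mapsto\Gamma_0-\Gamma_1\big),
\]
where $\Cor$ denotes finite correspondences \cite{MVW}. As a sheaf with transfers it is generated by the {\em tautological section} $\mathrm{id}_X$. For any extension $L/k$, write $h_0(X_L)$ for this cokernel formed over $L$ with $U=\Spec L$. It is a quotient of the group of zero-cycles on $X_L$, and equals $CH_0(X_L)$ if $X$ is proper.

\begin{defn}
A morphism $f:Y\to X$ of smooth $k$-schemes is {\em admissible} if it has a model $f_0:Y_0\to X_0$ over a finitely generated subfield $k_0\subset k$ such that $h_0(Y_{0,L})\to h_0(X_{0,L})$ is onto for every extension $L/k_0$.
\end{defn}

Every closed point is the pushforward of a rational point over a finite extension. So it is enough to check that $X_0(L)$ lies in the image for all $L$.

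\begin{lem}
\label{lem:admissible}
Suppose $f:Y\to X$ is a morphism of smooth $k$-schemes.
\begin{enumerate}
\item If $\HS(f)$ is an epimorphism, then $f$ is admissible.
\item If $f$ is admissible, there is an admissible morphism $Y'\to X'$ of smooth affine schemes lying over $f$, with $X'\to X$ a torsor under a vector bundle.
\item If $f$ is admissible, $X$ and $Y$ are affine, and $L/k$ is a quadratic \'etale algebra, then the Weil restriction $\mathrm R_{L/k}(f_L)$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
For Point (1), the tautological section lifts locally. So there are a Nisnevich cover $v:V\to X$ and correspondences $\alpha\in\Cor(V,Y)$ and $\Gamma\in\Cor(V\times\aone,X)$ with $\Gamma_0-\Gamma_1=v-f\alpha$. These data descend to a finitely generated field $k_0$. Given $x\in X_0(L)$, lift it to $V_0(L)$, extend scalars to $L$, and compose the relation with the lift.

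For Point (2), work over $k_0$. The Jouanolou--Thomason lemma \cite[Proposition 4.4]{Weibel} gives vector bundle torsors $X'\to X$ and $Y'\to Y\times_XX'$ with affine total spaces. It suffices to see that a vector bundle torsor induces a bijection on $h_0$ over any field. It induces a surjection since closed points lift with the same residue field. For injectivity, note that the support of a finite correspondence from $\aone$ is affine, so the correspondence lifts to the torsor. We are left with zero-cycles whose pushforward is the zero cycle. These are sums of cycles of degree $0$ on fibers. The fibers are affine spaces, so such cycles vanish in $h_0$.

For Point (3), enlarge $k_0$ so that $L$ descends to $L_0/k_0$. Let $E/k_0$ be an extension, let $L'=L_0\otimes E$, and let $x\in X_0(L')$. Over $L'$ there are a zero-cycle $\alpha$ on $Y_0$ and a correspondence $\Gamma$ from $\aone$ to $X_0$ with $\Gamma_0-\Gamma_1=x-f_0\alpha$. Adding a constant correspondence, we arrange that $\Gamma_0=x$ and $\Gamma_1=f_0\alpha$. Suppose $L'$ is a field with conjugation $\sigma$. The cycles $(\Gamma\otimes{}^\sigma\Gamma)\circ\Delta_{\aone}$ and $\alpha\otimes{}^\sigma\alpha$ are Galois invariant, so they descend to the Weil restrictions over $E$. The first joins $x$ to the image of the second. If $L'=E\times E$, use instead the products of the two components of $\Gamma$ and of $\alpha$.
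\end{proof}

Write $\sC$ for the cofiber of $f_+:Y_+\to X_+$, and set $\sC_n=\gm^{\wedge n}\wedge\sC$. A pointed map $\sC_n\to G$ is the same thing as an element of the kernel of $G_{-n}(X)\to G_{-n}(Y)$.

Let $\rho:S^0\to\gm$ be the point $-1$. We need two assertions of \cite[Theorem 1.1]{ABEH}, over a field $K$. First, every motivic space satisfying real-\'etale descent is pulled back from a sheaf of spaces on the real spectrum $\operatorname{Sper}K$. Second, the real-\'etale motivic localization $\mathrm L\mathscr Y$ of a pointed connected motivic space $\mathscr Y$ is the telescope of the maps $\rho:\gm^{\wedge n}\wedge\mathscr Y\to\gm^{\wedge n+1}\wedge\mathscr Y$.

\begin{lem}
\label{lem:real}
If $f$ is admissible, there is an integer $r\geq1$ with the following property. For every strongly $\aone$-invariant $G$ and every pointed map $\Phi:\sC_r\to G$, the map $\Phi(-1,\ldots,-1,-):\sC\to G$ is trivial.
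\end{lem}

\begin{proof}
In positive characteristic take $r=2$, by Lemma~\ref{lem:relations}(1). Assume $k$ has characteristic $0$. Let $x\in X(K)$ be a generic point of $X$, and work over $K$.

Let $R$ be a real closure of $K$. Send a real closed point of $X_R$ to its semialgebraic component, and a non-real one to $0$. This defines a natural map $h_0(X_R)\to\mathbb F_2[\pi_0X(R)]$. Indeed, let $C\to\aone_R$ be finite with $C$ a smooth curve. Near a real point of ramification index $e$, the number of real points in a nearby fiber is congruent to $e$ modulo $2$. So the number of points of a fiber on a given component of $C(R)$, counted with multiplicity, is constant modulo $2$. By admissibility, it follows that the component of $x$ in $X(R)$ meets $f(Y(R))$.

The space $\mathrm L\sC$ is pulled back from a sheaf $\mathscr F$ on $\operatorname{Sper}K$. The map $X\to\mathrm L\sC$ gives a locally constant function from the real spectrum of $X_R$ to the stalk of $\pi_0\mathscr F$ at $R$. This function is constant on semialgebraic components and sends $f(Y(R))$ to the base point. Thus $x$ is the base point in every stalk of $\pi_0\mathscr F$. Every open cover of the profinite space $\operatorname{Sper}K$ is refined by a finite partition, so $x:S^0\to\mathrm L\sC$ is null.

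Consequently $\Sigma x:S^1\to\mathrm L\Sigma\sC$ is null. The target is the telescope of the spaces $\Sigma\sC_n$. By compactness, the loop in $\Sigma\sC_r$ given by $(-1,\ldots,-1,x)$ is null for all large $r$. Choose one $r$ for all generic points of $X$. Then $\Phi(-1,\ldots,-1,-)\in G(X)$ is generically trivial by \eqref{eq:free}, hence trivial.
\end{proof}

\subsection{Zero-cycles vs. oriented zero-cycles}
\label{ss:oriented}
In this section $K$ is any field and $f:Y\to X$ is a morphism of smooth affine $K$-schemes. Recall that a finite locally free morphism is {\em syntomic} if its fibers are local complete intersections.

\begin{defn}
An {\em oriented family} over an affine $K$-scheme $S$ is a triple $\xi=(Z,\lambda,g)$. Here $Z\to S$ is finite syntomic, $\lambda$ generates the invertible $\O(Z)$-module $\omega_{Z/S}=\Hom_{\O(S)}(\O(Z),\O(S))$, and $g:Z\to X$ is a $K$-morphism.
\end{defn}

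Oriented families lift along nilpotent thickenings of $S$. Indeed, $Z$ lifts by \cite[Tag 07M8]{Stacks}, then $\lambda$ lifts, and $g$ lifts because $X$ is smooth.

Oriented families of degree $d$ with a basis of $\O(Z)$ are represented by a quasi-affine $K$-scheme $\cH_d(X)$ of finite type. The structure constants of $\O(Z)$ and the coordinates of $\lambda$ and $g$ satisfy polynomial equations, and the remaining conditions are open. By the lifting property, $\cH_d(X)$ is smooth. (Compare \cite{EHKSY}.)

\begin{lem}
\label{lem:moduli}
For $j=1,2$, let $\cH^{(j)}\subset\cH_d(X)$ be the closed locus where some geometric tangent space of the fiber $Z$ has dimension $\geq j$. Then $\cH^{(j)}$ has codimension $\geq j$. In particular, $Z$ is \'etale over a dense open subset. If $K$ is infinite, then $\O(Z)$ is generated by one element Zariski locally on the complement of $\cH^{(2)}$.
\end{lem}

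\begin{proof}
For the codimension, assume $K$ is algebraically closed and fix a closed point $h=(Z,\lambda,g)$. Present the local ring at $z\in Z$ as $\O_{\mathbb A^n,0}/(p_1,\ldots,p_n)$. Consider the equations $p(x)+Mx+c=0$ over the affine space $T_z$ of pairs consisting of an $n\times n$ matrix $M$ and a vector $c$. The total space is the affine space of pairs $(x,M)$, which has the same dimension as $T_z$. In it, the locus where $dp(x)+M$ has corank $\geq j$ is empty or has codimension $j^2$.

Let $T$ be the henselization of $\prod_zT_z$ at the origin. Over $T$, the connected components through the points $z$ form a finite syntomic deformation of $Z$. The basis, $\lambda$ and $g$ extend to it, the last by Hensel's lemma. We obtain a map $T\to\cH_d(X)$ through $h$ under which the preimage of $\cH^{(j)}$ has codimension $\geq j^2$. Hence $\cH^{(1)}$ does not contain the component through $h$. Divisors on $\cH_d(X)$ are Cartier, so $\cH^{(2)}$ contains no divisor through $h$.

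Outside $\cH^{(2)}$, the generators of a fiber of $\O(Z)$ form a non-empty open subset of an affine space. This subset has a rational point when the residue field is infinite. Now apply Nakayama's lemma.
\end{proof}

For a finite $K$-algebra $\Lambda$, let $\Omega(\Lambda)$ be the abelian group generated by isomorphism classes of oriented families over $\Lambda$, subject to three relations:
\begin{enumerate}[label=(\alph*)]
\item $[\xi\sqcup\xi']=[\xi]+[\xi']$;
\item $[\xi_0]=[\xi_1]$ for every oriented family $\xi$ over $\Lambda[t]$;
\item $[Z,\lambda,g]=0$ if $g$ factors through $f$.
\end{enumerate}
Let $\Omega^N(\Lambda)$ be the subgroup generated by the elements
\[
[Z,\lambda,g;u_1,\ldots,u_N]:=\sum_{J\subset\{1,\ldots,N\}}(-1)^{|J|}\Big[Z,\big(\textstyle\prod_{i\in J}u_i\big)\lambda,g\Big],\qquad u_i\in\O(Z)^\times.
\]
In $\overline\Omega(\Lambda):=\Omega(\Lambda)/\Omega^1(\Lambda)$ the class of a family does not depend on $\lambda$. Since $Z$ is Artinian, some $\lambda$ always exists. We therefore write $[Z,g]$ for classes in $\overline\Omega(\Lambda)$.

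\begin{lem}
\label{lem:cycles}
Suppose $L/K$ is a finite field extension. Sending a closed point $x$ of $X_L$ to $[\Spec L(x),x]$ defines a homomorphism $\cl:h_0(X_L)/f_*h_0(Y_L)\to\overline\Omega(L)$.
\end{lem}

\begin{proof}
Let $C$ be a regular integral affine curve over $L$ with a map $g:C\to X$. For an effective divisor $D$ on $C$, abbreviate $[D,g|_D]$ to $[D]$.

{\em Step 1. If $\mathcal D\subset C\times\aone$ is an effective divisor finite over $\aone$, then $[\mathcal D_0]=[\mathcal D_1]$.} Any such divisor is syntomic over $\aone$, and adjunction gives $\omega_{\mathcal D/\aone}\cong(\omega_{C/L}\otimes\O(\mathcal D))|_{\mathcal D}$. We have $\mathrm{Pic}(C\times\aone)=\mathrm{Pic}(C)$, and $\O(C)$ is a Dedekind domain. So there is an effective divisor $B$ on $C$, disjoint from $\mathcal D_0$ and $\mathcal D_1$, such that $\omega_{C/L}\otimes\O(\mathcal D+B\times\aone)$ is trivial. Then $\mathcal D+B\times\aone$ underlies an oriented family, and $[\mathcal D_0]+[B]=[\mathcal D_1]+[B]$.

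{\em Step 2. For a closed point $z\in C$ and $e\geq1$, we have $[ez]=e[z]$.} There is a finite map $\pi:C\to\aone$ with a simple zero at $z$. To construct it, take any function with a simple zero at $z$, and add a high power of a finite map $C\to\aone$ vanishing at $z$. Write $\operatorname{div}(\pi)=z+D$ and $\operatorname{div}(\pi-1)=D'$. Apply Step 1 to the sum of the graph of $\pi$ and $(e-1)z\times\aone$. This gives $[ez]-[(e-1)z]=[D']-[D]$ for all $e\geq1$, and the case $e=1$ identifies the right side with $[z]$.

{\em Step 3. If $E'/E/L$ are finite field extensions and $x\in X(E)$, then $[\Spec E',x]=[E':E]\,[\Spec E,x]$.} We may assume $E'=E[s]/(p)$ with $p$ monic of degree $d$. Take $C=\aone_E$ with the constant map $x$. Apply Step 1 to the divisor $(1-t)p(s)+ts^d=0$, and then apply Step 2.

Define $\cl$ on zero-cycles as in the statement. Steps 2 and 3 give $[D]=\cl(g_*D)$ for all $C$, $g$ and $D$. Let $\Gamma\subset\aone_L\times X$ be an integral finite correspondence, with normalization $C$ and projections $t:C\to\aone$ and $g:C\to X$. Then $\Gamma_i=g_*\operatorname{div}(t-i)$, so Step 1 for the graph of $t$ gives $\cl(\Gamma_0)=\cl(\Gamma_1)$. Finally, $\cl$ kills cycles coming from $Y$ by Step 3 and relation (c).
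\end{proof}

\begin{prop}
\label{prop:deep}
If $h_0(Y_L)\to h_0(X_L)$ is onto for all finite extensions $L/K$, then $\Omega(K)=\Omega^N(K)$ for every $N$.
\end{prop}

\begin{proof}
Let $\Lambda$ be a finite $K$-algebra with reduction $\Lambda'$. We first show that lifting families defines a homomorphism $\overline\Omega(\Lambda')\to\overline\Omega(\Lambda)$. Suppose $\zeta$ is a family over $\Lambda'[t]$, and choose any lifts of $\zeta_0$ and $\zeta_1$ to $\Lambda$. By Milnor patching these data glue to a family over $\Lambda'[t]\times_{\Lambda'\times\Lambda'}(\Lambda\times\Lambda)$. This ring is a quotient of $\Lambda[t]$ by a nilpotent ideal, so the family lifts to $\Lambda[t]$. Hence the two chosen lifts have the same class. Taking $\zeta$ constant shows that the class of a lift is well defined, and general $\zeta$ gives relation (b). Relation (a) and changes of $\lambda$ clearly lift, and (c) lifts because $Y$ is smooth.

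For $g\in X(\Lambda)$, the class $[\Spec\Lambda',g]\in\overline\Omega(\Lambda')$ vanishes, by Lemma~\ref{lem:cycles} applied to each factor of $\Lambda'$. Therefore $[\Spec\Lambda,\mathrm{id},g]\in\Omega^1(\Lambda)$.

Now take a generator $\gamma=[Z,\lambda,g;u_1,\ldots,u_N]$ of $\Omega^N(K)$, with $N\geq0$, and put $\Lambda=\O(Z)$. Finite syntomic morphisms and their orientations compose. So there is a homomorphism
\[
\Omega(\Lambda)\longrightarrow\Omega(K),\qquad[Z',\lambda',g']\longmapsto[Z',\lambda\circ\lambda',g';u_1,\ldots,u_N].
\]
It sends $[\Spec\Lambda,\mathrm{id},g]$ to $\gamma$, and sends $\Omega^1(\Lambda)$ into $\Omega^{N+1}(K)$. Thus $\Omega^N(K)=\Omega^{N+1}(K)$.
\end{proof}

\subsection{Transfers on a first contraction}
\label{ss:transfers}
In this section $k$ is infinite, $A$ is an abelian strongly $\aone$-invariant sheaf, and $F=A_{-1}$. Let $S$ be an essentially smooth affine scheme. By homotopy invariance and Mayer--Vietoris, we have
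\[
F(S)\cong H^1_{0\times S}(\aone_S,A)\cong\ker\big(\infty^*:H^1(\pone_S,A)\to H^1(S,A)\big).
\]
Suppose $Z\subset\aone_S$ is closed and finite over $S$, and $U$ is an \'etale neighborhood of $Z$. Let $\psi\in\O(U)$ define $Z$, and let $m\in F(U)$. Evaluating $m$ on the unit $\psi$ gives an element of $A(U\setminus Z)$. Its boundary lies in $H^1_Z(U,A)=H^1_Z(\pone_S,A)$. Forgetting supports, we obtain
\[
\res(U,\psi,m)\in F(S).
\]
This element is additive in $m$ and for disjoint decompositions of $Z$. It is compatible with base change in $S$ and with automorphisms of $A|_S$.

Now let $Z\to S$ be finite \'etale and let $z$ generate $\O(Z)$. Embed $Z$ in $\aone_S$ by $z$. A suitable open neighborhood $U$ of the graph of $z$ in $\aone_Z$ is an \'etale neighborhood of $Z$ in $\aone_S$. Morel's transfer is
\[
\tau_z:F(Z)\longrightarrow F(S),\qquad\tau_z(m)=\res(U,t-z,m).
\]
It is the identity when $Z=S$. For any data $(U,\psi,m)$ in which $Z$ is \'etale over $S$, writing $\psi'$ for $\partial\psi/\partial t$ restricted to $Z$, we have
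\begin{equation}
\label{eq:res}
\res(U,\psi,m)=\tau_t(\an{\psi'}\,m|_Z).
\end{equation}
Indeed, the boundary used above is the pullback of $m\in H^1_{0\times U}(\aone_U,A)$ along the map of smooth closed pairs $(\psi,\mathrm{id}):(U,Z)\to(\aone_U,0\times U)$. Homotopy purity is natural for such maps (see \cite{MV} and \cite[\S1]{BNotes}). With the normal bundle trivialized by $t$, it identifies $H^1_Z(\aone_S,A)$ with $F(Z)$, and the classes defining both sides with $\an{\psi'}m|_Z$.

For $c\in\O(S)$ and $s\in\O(S)^\times$ we also have
\begin{equation}
\label{eq:affine}
\tau_{z+c}(m)=\tau_z(m),\qquad\an s\tau_{sz}(m)=\tau_z(\an sm).
\end{equation}
The first equality is homotopy invariance. The second follows from \eqref{eq:res} by pulling back along $t\mapsto st$.

\begin{defn}
Suppose $X$ is smooth and affine. A section $\phi\in F(X)$ is {\em balanced} if the following holds. For every function field $K$, every quadratic \'etale $K$-algebra $L$, every $u\in L^\times$ and every $x\in X(L)$, the element $\tau_z(\an ux^*\phi)$ is independent of the generator $z$ of $L$.
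\end{defn}

\begin{lem}
\label{lem:independent}
If $\phi$ is balanced, the same independence holds for \'etale algebras $L/K$ of any degree $d$.
\end{lem}

\begin{proof}
Put $m=\an ux^*\phi$. Let $V\subset\mathrm R_{L/K}\aone\cong\mathbb A^d_K$ be the open set of generators. The universal generator $z$ gives $\sigma=\tau_z(m)\in F(V)$, and we must show that $\sigma$ is constant. By Lemma~\ref{lem:purity} and homotopy invariance, it suffices to extend $\sigma$ over each generic point $v$ of the complement of $V$.

Geometrically, this complement is the union of the hyperplanes $z_i=z_j$. So over $v$ the function $z$ identifies exactly one pair of geometric points of $\Spec L$, and this pair is Galois stable. On a small connected affine Nisnevich neighborhood $S$ of $v$, we can therefore write $\Spec L\times_KS=Z'\sqcup Z''$, where $Z'$ has degree $2$ and $z$ generates $\O(Z'')$. After shrinking $S$, the algebra $\O(Z')$ has some generator $w$. Since $\phi$ is balanced, over the function field of $S$ we have
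\[
\sigma=\tau_z(m|_{Z'})+\tau_z(m|_{Z''})=\tau_w(m|_{Z'})+\tau_z(m|_{Z''}).
\]
The right side is defined on $S$. By Nisnevich descent, $\sigma$ extends over $v$.
\end{proof}

\begin{prop}
\label{prop:theta}
Suppose $\phi\in F(X)$ is balanced. To each oriented family $\xi=(Z,\lambda,g)$ over an essentially smooth affine $S$, with $\O(Z)$ free over $\O(S)$, one can attach $\theta(\xi)\in F(S)$ so that the following hold.
\begin{enumerate}
\item $\theta$ is compatible with isomorphisms and base change, and is additive.
\item If $S$ is the spectrum of a function field, $Z$ is \'etale and $\lambda=\Tr(u^{-1}\cdot-)$, then $\theta(\xi)=\tau_z(\an ug^*\phi)$ for any generator $z$.
\item If $g$ factors through a map $f:Y\to X$ with $Y$ smooth affine and $f^*\phi=0$, then $\theta(\xi)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:moduli}, the complement of $\cH^{(2)}$ in $\cH_d(X)$ is covered by affine opens $S$ on which $\O(Z)=\O(S)[t]/(p)$ with $p$ monic. The form $\lambda_p$ that extracts the coefficient of $t^{d-1}$ generates $\omega_{Z/S}$. So $\lambda=v^{-1}\lambda_p$ for a unit $v$ on $Z$. Since $X$ is smooth, $g$ extends to an \'etale neighborhood $U$ of $Z$ in $\aone_S$ \cite[Tag 07M7]{Stacks}. After shrinking $U$, we can extend $v$ to a unit on $U$. Put
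\[
\theta_S=\res(U,vp,g^*\phi)\in F(S).
\]
Where $Z$ is \'etale, Euler's formula gives $\lambda=\Tr((vp')^{-1}\cdot-)$. By \eqref{eq:res} and Lemma~\ref{lem:independent}, the value of $\theta_S$ at any function-field-valued point of the \'etale locus is the one prescribed in (2). In particular, the sections $\theta_S$ agree at generic points. They glue, and by Lemma~\ref{lem:purity} they extend to $\theta_d\in F(\cH_d(X))$.

Define $\theta(\xi)$ by choosing a basis of $\O(Z)$ and pulling back $\theta_d$. Point (2) holds by construction. Independence of the basis, additivity, and Point (3) are identities between sections of $F$ on the smooth schemes $GL_d\times\cH_d(X)$, $\cH_d(X)\times\cH_e(X)$, and $\cH_d(Y)$, respectively. At the generic points of these schemes the families are \'etale, so the identities follow from (2).
\end{proof}

\subsection{Injectivity on contracted sheaves}
\label{ss:relative}
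\begin{prop}
\label{prop:abelian}
Suppose $f:Y\to X$ is admissible and $A$ is an abelian strongly $\aone$-invariant sheaf. Then $A_{-1}(X)\to A_{-1}(Y)$ is injective.
\end{prop}

\begin{proof}
Put $F=A_{-1}$ and let $\phi\in F(X)$ satisfy $f^*\phi=0$. Pullback from $X$ to $X_{k(s)}$, or to a vector bundle torsor over $X$, is injective on $F$. So we may assume that $k_0$ is infinite and, by Lemma~\ref{lem:admissible}(2), that $X$ and $Y$ are affine.

{\em Case 1: $\phi$ is balanced.} Let $r$ be as in Lemma~\ref{lem:real}. Apply that lemma to the section $\prod_{i=1}^r(1-\an{s_i})\phi$ of $F$ on $\gm^r\times X$. We obtain
\begin{equation}
\label{eq:killed}
(1-\an{-1})^r\phi=0.
\end{equation}
Let $x\in X(K)$ be a generic point; it suffices to show that $x^*\phi=0$. Choose a finitely generated field $K_0$ with $k_0\subset K_0\subset K$ and $x\in X_0(K_0)$. Form $\Omega(K_0)$ using $f_0\otimes K_0$. By Proposition~\ref{prop:theta} and homotopy invariance, $\xi\mapsto\theta(\xi_K)$ defines a homomorphism $\Omega(K_0)\to F(K)$. It sends $[\Spec K_0,\mathrm{id},x]$ to $x^*\phi$. Let $n-1$ be the transcendence degree of $K_0$, and put $N=r(n+3)+1$. By Proposition~\ref{prop:deep}, it is enough to show that this homomorphism kills each $[Z,\lambda,g;u_1,\ldots,u_N]$.

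A basis of $\O(Z)$ makes $(Z,\lambda,g)$ a rational point of the smooth $K_0$-scheme $\cH_d(X_{0,K_0})$. Since $K_0$ is infinite, this point lies on a smooth connected affine curve $T$ that meets the dense open set where $Z$ is \'etale. (Take the preimage of a general line under \'etale coordinates.) After shrinking $T$, the $u_i$ extend to units on $Z_T$. Form the corresponding alternating sum of values of $\theta$ in $F(T_K)$. The curve $T_K$ is integral, and the generic value of this sum has the form
\[
\tau_z\Big(\prod_{i=1}^N(1-\an{u_i^{-1}})\cdot\an ug^*\phi\Big).
\]
The $u_i$ lie in an \'etale $K_0(T)$-algebra, whose factors are finitely generated fields of transcendence degree $n$. By Lemma~\ref{lem:forms}, the product is a multiple of $(1-\an{-1})^r$ in their Grothendieck--Witt rings, and it remains so after extending scalars. Hence the generic value vanishes, by Lemma~\ref{lem:relations}(2) and \eqref{eq:killed}. The sum therefore vanishes on $T_K$, and in particular at the original point.

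{\em Case 2: $A=B_{-1}$ with $B$ abelian and strongly $\aone$-invariant.} By Lemma~\ref{lem:relations}(3), the operator $\an s$ on $F$ is induced by an automorphism of $A$. So it commutes with transfers, and \eqref{eq:affine} gives $\tau_{sz+c}=\tau_z$. Any two generators of a quadratic algebra are related by such a substitution. Thus $\phi$ is balanced and Case 1 applies. This proves the proposition for double contractions over every field.

{\em Case 3: $A$ is arbitrary.} We show again that $\phi$ is balanced. Fix a function field $K$, a quadratic \'etale algebra $L=K[w]$, and $u\in L^\times$. Put $S=\mathrm R_{L/K}X_L$, let $g:S_L\to X$ be the universal point, and set $m=\an ug^*\phi$. With $s$ the coordinate of $\gm$, consider
\[
\delta=\tau_{sw}(m)-\tau_w(m)\in F(\gm\times S).
\]
It vanishes at $s=1$, so $\delta\in A_{-2}(S)$. Its pullback to $\mathrm R_{L/K}Y_L$ vanishes because $f^*\phi=0$. By Lemma~\ref{lem:admissible}(3) and Case 2, both applied over $K$, we get $\delta=0$. Now specialize to $x\in S(K)=X(L)$ and $s\in K^\times$, and use the translation invariance in \eqref{eq:affine}.
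\end{proof}

\begin{thm}
\label{thm:relative}
Suppose $f:Y\to X$ is a morphism of smooth schemes over a field $k$. Each of the following conditions implies the next.
\begin{enumerate}
\item $\HS(f)$ is an epimorphism.
\item $G_{-1}(X)\to G_{-1}(Y)$ is injective for every strongly $\aone$-invariant sheaf of groups $G$; equivalently, $\pone\wedge\sC$ is $\aone$-simply connected.
\item $\pis(f)$ is an epimorphism.
\end{enumerate}
If $X$ and $Y$ are proper, or if $k$ is perfect, the three conditions are equivalent.
\end{thm}

\begin{proof}
The two forms of (2) agree by \eqref{eq:free}. Assume (1), so that $f$ is admissible. For $n\geq1$, let $(P_n)$ be the assertion that every pointed map from $\sC_n$ to a strongly $\aone$-invariant sheaf of groups is trivial. Replacing $G$ by $G_{-1}$ shows that $(P_n)$ implies $(P_{n+1})$. We want $(P_1)$. Since centers are strongly $\aone$-invariant, Proposition~\ref{prop:abelian} shows that a pointed map $\sC_n\to G$ with central image is trivial.

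We first prove $(P_{r+1})$, with $r$ as in Lemma~\ref{lem:real}. View a map $\sC_{r+1}\to G$ as a map $\psi:\sC_1\to G_{-r}$. For $h\in G_{-r}(U)$, the commutator
\[
c(y,\mathbf u,\mathbf v)=[\psi(y)(\mathbf u),h(\mathbf v)]
\]
is a pointed map $\sC_1\wedge\gm^{\wedge r}\wedge\gm^{\wedge r}\to G^U$. Apply Lemma~\ref{lem:relations}(1) to each pair $(u_i,v_i)$, and then Lemma~\ref{lem:real}; each time, move the unused variables into the target by adjunction. This gives
\[
c(y,\mathbf u,\mathbf u)=c(y,(-1,\ldots,-1),\mathbf u)=1.
\]
The left side is the commutator of $\psi(y)$ and $h$ in $G_{-r}$. So $\psi$ has central image and is trivial.

Next we show that $(P_{2n})$ implies $(P_n)$. It suffices to treat the universal map $\iota:\sC_n\to G=\bpi_1^{\aone}(\Sigma\sC_n)$. The commutator $[\iota,\iota]:\sC_n\wedge\sC_n\to G$ is adjoint to a map $\sC_{2n}\to\underline{\Hom}_\bullet(\sC,G)$, so it is trivial. Let $y$ be a section of $\sC_n$ over $U$. The canonical homomorphism $G\to G^U$ and its conjugate by $\iota(y)$ then agree after composition with $\iota$. By \eqref{eq:free} they are equal. Hence $\iota$ has central image and is trivial. Descending from a large power of $2$, we obtain $(P_1)$, which is (2).

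For (2)$\Rightarrow$(3) we use the homotopy $t$-structure on $\SH_k$. Over any field, suspension spectra are connective and the $t$-structure is detected by homotopy sheaves \cite[\S2.1]{Hoyois}. An object $M$ of the heart gives strictly $\aone$-invariant sheaves $M_j(U)=[\Sigma^\infty_{\pone}U_+,\gm^{\wedge j}\wedge M]$, and
\begin{equation}
\label{eq:heart}
\Hom(\tau_{\leq0}\Sigma^\infty_{\pone}X_+,M)=M_0(X)=(M_j)_{-j}(X)\qquad(j\geq0).
\end{equation}
So (2) makes $\tau_{\leq0}\Sigma^\infty_{\pone}f_+$ an epimorphism in the heart, and (3) follows.

For the converse we use the usual Hurewicz maps $\pis(X)(K)\to h_0(X_K)$, for function fields $K$. They are natural in $X$ and $K$, and preserve classes of rational points. For perfect $k$ they come from $\SH_k\to\DM_k$ and cancellation. For $X$ proper of dimension $d$ over any field, they come from the unit of motivic cohomology, duality, and the equality $H^{2d,d}(X_K,\Z)=CH_0(X_K)$. Under (3), each generic point $x\in X(K)$ therefore lies in the image of $h_0(Y_K)$. A section of a homotopy invariant presheaf with transfers that vanishes generically vanishes Zariski locally \cite[Theorem 11.3]{MVW}. Thus the tautological section vanishes in the cokernel of $\HS(f)$, which gives (1).
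\end{proof}

\subsection{Motivic connectedness vs. connectedness after suspension}
\label{ss:main}
To treat varieties without rational points we need one more lemma. Its stable analog is due to Asok and Haesemeyer \cite{AH}.

\begin{lem}
\label{lem:section}
If a smooth $k$-scheme $X$ has a zero-cycle of degree $1$, then $\pone\wedge X_+\to\pone$ has a section in the pointed $\aone$-homotopy category.
\end{lem}

\begin{proof}
We use Cazanave's description of pointed rational functions $p/q$, where $p$ is monic, $q$ is prime to $p$, and $\deg q<\deg p$ \cite[\S3]{Caz}. The B\'ezout form and its determinant identify the group completion of their monoid of naive homotopy classes with $GW(k)\times_{k^\times/k^{\times2}}k^\times$. The natural map from this group to $[\pone,\pone]_\bullet$ is a homomorphism. The B\'ezout matrix is linear in $q$, and the form is isometric to $(a,b)\mapsto\lambda_p(qab)$ on $k[t]/(p)$.

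Let $Q$ be the subgroup of the fiber product consisting of classes whose image lifts to $[\pone,\pone\wedge X_+]_\bullet$. We show that $Q$ is everything. By \cite[Theorem 9.2]{GLL}, the degrees of the separable closed points of a smooth scheme have the same greatest common divisor as the degrees of all closed points. So $X$ has points over separable extensions $L_i=k[t]/(p_i)$ whose degrees $d_i$ have greatest common divisor $1$.

The composite of $p_i/q$ with the equivalence $\pone\to\pone/(\pone\setminus0)$ factors through $\pone/(\pone\setminus\Spec L_i)$. By naturality of purity, it therefore factors through the projection $\pone\wedge(\Spec L_i)_+\to\pone$. Hence every $p_i/q$ lies in $Q$.

Comparing $p_i/c^2$ with $p_i/1$ shows that $(0,c^{2d_i})\in Q$ for all $c\in k^\times$. So $Q$ contains $0\times k^{\times2}$, the kernel of the projection to $GW(k)$. The image of $Q$ in $GW(k)$ contains the ideal $\sum_i(\lambda_{p_i})_*GW(L_i)$. This ideal contains each $d_ih$, where $h$ is the hyperbolic plane, and so contains $h$. For odd $d_i$, the polynomials of degree $<(d_i-1)/2$ are totally isotropic for $(\lambda_{p_i})_*\an1$. The class of this form is thus $\an c+\frac{d_i-1}2h$ for some $c\in k^\times$. So the ideal contains a unit.
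\end{proof}

\begin{thm}
\label{thm:main}
Suppose $X$ is a smooth scheme over a field $k$. Each of the following conditions implies the next.
\begin{enumerate}
\item $X$ is motivically connected.
\item $G_{-1}(k)\to G_{-1}(X)$ is bijective for every strongly $\aone$-invariant sheaf of groups $G$; equivalently, $\bpi_1^{\aone}(\pone\wedge X_+)\to\bpi_1^{\aone}(\pone)$ is an isomorphism.
\item $X$ is stably $\aone$-connected.
\end{enumerate}
If $X$ is proper, or if $k$ is perfect, the three conditions are equivalent.
\end{thm}

\begin{proof}
The two forms of (2) agree by \eqref{eq:free} and the Yoneda lemma. Assume (1). The projections $p_1,p_2:X\times X\to X$ define the same section of $\HS(X)$. So there are a Nisnevich cover $v=(v_1,v_2):V\to X\times X$ and $\Gamma\in\Cor(V\times\aone,X)$ with $\Gamma_0-\Gamma_1=v_2-v_1$. The correspondence $(v_1,\Gamma)$ to $X\times X$ has boundary $v-\Delta v_1$, where $\Delta$ is the diagonal. Hence $\HS(\Delta)$ is an epimorphism. By Theorem~\ref{thm:relative}, $\Delta^*$ is injective on $G_{-1}$. It follows that $p_1^*\phi=p_2^*\phi$ for every $\phi\in G_{-1}(X)$.

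Since $X$ has a zero-cycle of degree $1$, Lemma~\ref{lem:section} provides a section $s$. We have $G_{-1}(U)=[\pone\wedge U_+,BG]_\bullet$. So $s$ induces maps $s^*:G_{-1}(X\times U)\to G_{-1}(U)$ that are natural in $U$ and left inverse to pullback. In particular, $G_{-1}(k)\to G_{-1}(X)$ is injective. It is surjective because
\[
\phi=s^*p_2^*\phi=s^*p_1^*\phi=(s^*\phi)|_X.
\]
This proves (2). Next, (2) implies (3) by \eqref{eq:heart} and the Yoneda lemma.

Finally, assume (3), with $X$ proper or $k$ perfect. Lift $1\in GW(k)$ to $a\in\pis(X)(k)$, and let $\alpha\in h_0(X)$ be its Hurewicz image, which has degree $1$. A generic point $x\in X(K)$ has class $a_K$ in $\pis(X)(K)$, so $x=\alpha_K$ in $h_0(X_K)$. As at the end of the proof of Theorem~\ref{thm:relative}, the map $\alpha:\Z\to\HS(X)$ is an epimorphism. It is a section of the degree map, which gives (1).
\end{proof}

\begin{rem}
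The hypothesis that $X$ is proper or $k$ is perfect is used only to have a Hurewicz map with values in $h_0$. We do not prove (3)$\Rightarrow$(1) for non-proper schemes over imperfect fields.
\end{rem}

\subsection{Other spheres and other morphisms}
\label{ss:sharp}
\begin{prop}
\label{prop:spheres}
Suppose $X$ is a smooth proper variety over a perfect field $k$. For $a,b\geq0$, let $(*_{a,b})$ be the condition that $S^a\wedge\gm^{\wedge b}\wedge X_+\to S^a\wedge\gm^{\wedge b}$ induce an isomorphism on $\bpi_a^{\aone}$.
\begin{enumerate}
\item If $ab>0$, then $(*_{a,b})$ holds if and only if $X$ is motivically connected.
\item If $ab=0$, then $(*_{a,b})$ holds if and only if $X$ is $\aone$-connected.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $a\geq1$. By \eqref{eq:free} and Morel's Hurewicz theorem \cite[Theorem 6.37]{Morel}, $(*_{a,b})$ says that $G_{-b}(k)\to G_{-b}(X)$ is bijective for all strongly $\aone$-invariant $G$ if $a=1$, and for all strictly $\aone$-invariant $G$ if $a\geq2$. For $b\geq1$, this follows from condition (2) of Theorem~\ref{thm:main}, and it implies condition (3) by \eqref{eq:heart}. That proves Point (1).

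For $a\geq1$ and $b=0$, the condition holds if $X$ is $\aone$-connected, because every map $X\to G$ factors through $\bpi_0^{\aone}(X)$. Conversely, it implies that the zeroth $\aone$-homology sheaf of $X$ is $\Z$. For smooth proper $X$ this forces $\aone$-connectedness \cite[Theorem 5]{ABir}.

Now let $a=0$. By \cite[Theorem 6.2.1]{AM}, there is a birational $\aone$-invariant sheaf $P$ with a map $X\to P$ that identifies $P(K)$ with the set of $R$-equivalence classes in $X(K)$. On a connected smooth scheme, a section of $\gm^{\wedge b}\wedge P_+$ is either the base point or a tuple $(u_1,\ldots,u_b,y)$ with all $u_i\neq1$. Indeed, these cases are distinguished at the generic point, so this description defines a sheaf. Thus $\gm^{\wedge b}\wedge P_+$ is $\aone$-invariant, as is $\gm^{\wedge b}$, and we obtain maps
\[
\bpi_0^{\aone}(\gm^{\wedge b}\wedge X_+)\longrightarrow\gm^{\wedge b}\wedge P_+\longrightarrow\gm^{\wedge b}.
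\]
The first map is onto on function fields. If the composite is an isomorphism, then $P(K)=P(K(t))$ is a point for all $K$. So $X$ is $\aone$-connected \cite[Theorem 2.4.3]{AM}. Conversely, suppose $X$ is $\aone$-connected, and replace it by its connected $\aone$-localization. The sheaf of simplicial components of $\gm^{\wedge b}\wedge X_+$ is then $\gm^{\wedge b}$. It maps onto $\bpi_0^{\aone}(\gm^{\wedge b}\wedge X_+)$ by a section of the composite, so the composite is an isomorphism.
\end{proof}

\begin{rem}
Over a perfect field, $\bpi_0^{\aone}(\Omega^n_{\pone}\Sigma^n_{\pone}X_+)=\bpi_n^{\aone}(\Sigma^n_{\pone}X_+)_{-n}$ for $n\geq1$ \cite[Theorem 6.13]{Morel}. So if $X$ is smooth, proper and stably $\aone$-connected, the map $\Omega^n_{\pone}\Sigma^n_{\pone}X_+\to\Omega^n_{\pone}\Sigma^n_{\pone}\Spec k_+$ is an isomorphism on $\bpi_0^{\aone}$ for every $n\geq1$. This is the form in which the second question of \cite{Asok} was posed. The examples of \cite{Asok,FL} show that $n=0$ cannot be allowed.
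\end{rem}

We end by observing that ``epimorphism'' cannot be replaced by ``isomorphism'' in conditions (1) and (3) of Theorem~\ref{thm:relative}.

\begin{ex}
Let $C$ be a smooth projective curve over $\mathbb Q$ with a rational point $c$ and no theta characteristic. One may take $y^2=p(x)$ with $p$ a monic sextic with Galois group $S_6$. The inclusion $j:C\setminus c\to C$ fits in a triangle
\[
\Sigma^\infty_{\pone}\gm\stackrel{\partial}{\longrightarrow}\Sigma^\infty_{\pone}(C\setminus c)_+\longrightarrow\Sigma^\infty_{\pone}C_+.
\]
In $\DM_{\mathbb Q}$ the fundamental class of $C$ splits this triangle, so $\HS(j)$ is an isomorphism. R\"ondigs proved that the top cell of a pointed smooth projective curve splits off in $\SH$ exactly when the curve has a theta characteristic \cite{Ron}. Hence $\partial\neq0$. It is a non-zero section of $\pis(C\setminus c)$ over $\gm$ that is killed by $\pis(j)$.
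\end{ex}

\end{document}
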